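\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{On small-noise systems of correlated CIR and CEV equations:\\ large deviations with a boundary cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the system
\[
dX^i_t=\bigl(\alpha_i(X^i_t)+(\beta X_t)_i\bigr)dt+\sigma_i(X^i_t)^{\gamma_i}dB^i_t,\qquad \tfrac12\le\gamma_i<1,\quad 1\le i\le d,
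\]
under the rescaling $X^{\eps,i}=\eps^{1/(1-\gamma_i)}X^i$, which turns tail problems into small-noise problems. For $d=1$, Conforti, De Marco and Deuschel proved a pathwise large deviation principle for $X^\eps$. We prove one in every dimension, for any nondegenerate correlation, and jointly with the driving noise. The rate function is not the Wentzell--Freidlin action. Time spent at zero carries an additional cost, which depends on $\alpha_i(0)$ although this parameter is absent from the limiting system. We identify this cost in general and compute it on every face of codimension one. As an application we find the logarithmic tail of the spread of two correlated CIR processes, which has a phase transition in the drift parameter.
\end{abstract}

\section{Introduction}

For an equation $dX^\eps=b(X^\eps)dt+\eps\sigma(X^\eps)dB$ with Lipschitz coefficients, the Wentzell--Freidlin theory describes the solution and the noise together. The pair $(X^\eps,\eps B)$ satisfies a large deviation principle (LDP). A pair of paths $(\varphi,h)$ costs the Cameron--Martin energy of $h$ if $\dot\varphi=b(\varphi)+\sigma(\varphi)\dot h$, and has infinite cost otherwise \cite{DZ}. We call this functional the Wentzell--Freidlin action.

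The CIR and CEV equations of volatility modelling are not Lipschitz at the origin. Small-noise LDPs for them, with fixed drift and initial condition, were obtained in \cite{DRYZ,BC,CF}. The tail analysis of \cite{DFJV} leads to a more degenerate problem. The rescaling that makes the noise small also sends the initial condition and the drift at the origin to zero, and the controlled equation then has infinitely many solutions. Conforti, De Marco and Deuschel \cite[Theorem 1.1]{CDD} solved this problem for a single equation. They showed that $X^\eps$ satisfies an LDP whose rate function is the infimum of the action over $h$. Their stated motivation was the study of higher-dimensional diffusions having such an equation as a component.

Later general results also lead to an infimum of the Cameron--Martin energy. Jacquier and Pannier \cite{JP} treat Volterra systems, and replace uniqueness for the controlled equation by an approximation condition. Gulisashvili \cite{G} treats multivariate volatility models, assuming uniqueness. We shall see that for correlated systems in the scaling of \cite{CDD}, such an infimum is in general the wrong answer.

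Let $B$ be a $d$-dimensional Brownian motion with covariance matrix $\Sigma$, and consider
\begin{equation}\label{sde}
dX^i_t=\bigl(\alpha_i(X^i_t)+(\beta X_t)_i\bigr)dt+\sigma_i(X^i_t)^{\gamma_i}dB^i_t,\qquad X^i_0=x_i,\qquad 1\le i\le d,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H1)] $\gamma_i\in[1/2,1)$, $\sigma_i>0$, $x_i>0$, and $\Sigma$ is positive definite with unit diagonal.
\item[(H2)] $\alpha_i$ is bounded and Lipschitz, and $a_i:=\alpha_i(0)\ge0$.
\item[(H3)] For $j\ne i$ we have $\beta_{ij}\ge0$, and $\beta_{ij}>0$ only if $\gamma_j=\gamma_i$ and $a_i>0$.
\end{itemize}
If $j\neq i$ and $\beta_{ij}>0$, we say that $j$ \emph{feeds} $i$. Condition (H3) is void when $\beta$ is diagonal, so any family of equations covered by \cite{CDD} is allowed. No Feller condition is imposed. The Yamada--Watanabe argument, which handles one coordinate at a time, gives a unique strong solution in $\R^d_+$.

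Set $X^{\eps,i}=\eps^{1/(1-\gamma_i)}X^i$ and $B^\eps=\eps B$. The limiting controlled system is
\begin{equation}\label{ode}
\dot\varphi^i=(\beta\varphi)_i+\sigma_i(\varphi^i)^{\gamma_i}\dot h^i,\qquad\varphi_0=0 .
\end{equation}
Each coordinate has a Bessel dimension at the origin, namely
\[
\delta_i=\frac{4a_i}{\sigma_i^2}\ \text{ if }a_i>0,\ \gamma_i=\tfrac12;\qquad
\delta_i=+\infty\ \text{ if }a_i>0,\ \gamma_i>\tfrac12;\qquad
\delta_i=\frac{1-2\gamma_i}{1-\gamma_i}\ \text{ if }a_i=0 .
\]
Put $A=\{i:a_i=0\}$ and $N=\{i:\delta_i=\infty\}$. The origin is absorbing for $i\in A$. It is never reached for $i\in N$, by Feller's test and comparison. Define $g_i:\R\to[0,\infty]$ by $g_i(0)=0$ and
\begin{equation}\label{g}
\begin{array}{c|ccc}
g_i(v) & \delta_i\ge1 & 0<\delta_i<1 & a_i=0\\ \hline
v>0\rule{0pt}{4ex} & +\infty & \dfrac{2\delta_i}{(1-\delta_i)^2}\,v^2 & \dfrac{2(1-\gamma_i)}{\gamma_i^2}\,v^2\\[2ex]
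v<0 & 0 & 0 & +\infty
\end{array}
\end{equation}
For a path $\varphi$ on $[0,T]$, let $\zeta_i=\sup\{t:\varphi^i_t>0\}$, with $\sup\emptyset=0$, and set
\[
O(t)=\{i:\varphi^i_t=0\},\qquad D(t)=\{i\in A:t\ge\zeta_i\},\qquad Z(t)=O(t)\setminus D(t).
\]
Thus $Z(t)$ lists the coordinates that are at zero and cannot have been absorbed. We write $H$ for the Cameron--Martin space and $|v|^2_\Sigma=v\cdot\Sigma^{-1}v$.

\begin{theorem}\label{t:intro}
Assume (H1)--(H3). Then $(X^\eps,B^\eps)$ satisfies an LDP on $C([0,T],\R^d_+\times\R^d)$ with inverse speed $\eps^2$ and good rate function
\begin{equation}\label{rate}
\cI_T(\varphi,h)=\int_0^T\Bigl(\tfrac12|\dot h_t|^2_\Sigma+G_{Z(t)}(\dot h_t)\Bigr)dt
\end{equation}
if $h\in H$ and $\varphi$ solves \eqref{ode}, and $\cI_T(\varphi,h)=+\infty$ otherwise. The boundary costs $G_S\ge0$ are defined in \eqref{G}--\eqref{GN} below. One has $G_\emptyset=0$ and $G_{\{i\}}(v)=g_i(v_i)$.
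\end{theorem}

Theorem 1.1 of \cite{CDD} is the first marginal of the case $d=1$. There one is free to take $\dot h=0$ on $\{\varphi=0\}$, so the boundary cost is invisible. With correlated noises, moving one coordinate drags along the noise of the others, and the boundary cost enters the tails of $X$ itself.

\begin{theorem}\label{t:tail}
Let $d=2$, $\gamma_1=\gamma_2=1/2$, $\sigma_1=\sigma_2=\sigma$, $\beta=0$ and $\Sigma_{12}=\rho\in(0,1)$. Put $\delta=4a_2/\sigma^2\ge0$. Then
\[
\lim_{R\to\infty}\frac1R\log\Pb\bigl(X^1_T-X^2_T\ge R\bigr)=-\frac2{\sigma^2T}\cdot\frac{1-c^2}{1-2\rho c+c^2},
\qquad c=\min\Bigl\{\frac{2\rho\delta}{1+\delta},\ \frac{\rho}{1+\sqrt{1-\rho^2}}\Bigr\}.
\]
\end{theorem}

The Wentzell--Freidlin action would give $c=0$, which is correct only when $a_2=0$.

The source of the boundary cost is a thin layer near the origin, in which $X^i$ behaves like a power of a Bessel process. If $\delta_i<1$, the Bessel drift points towards zero. It can offset a rising noise, provided the process is confined to the layer, and confinement has a price.

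The proof follows the strategy of Dupuis and Ellis \cite{DE} and Ignatiouk-Robert \cite{I1,I2} for queueing networks. Local rates are obtained by subadditivity, identified through a convergence parameter, and then patched together. Here the singular drift and the absorption require separate arguments. Moving a path slightly into the interior is a device used in \cite{DRYZ,JP}. The functions leading to \eqref{g} are bound states of radial Coulomb operators \cite{DR}, and the drift term of Bessel processes was studied in \cite{BY,Be}.

Two questions remain open. We have no closed form for $G_S$ when two correlated coordinates of dimension less than one are at zero simultaneously; we give a limit formula and two-sided bounds. We also do not treat a coordinate with $a_i=0$ that is fed by another one.

Section \ref{s:main} defines the boundary costs and states the precise estimates. Section \ref{s:proof} proves both theorems. The analysis of the boundary layer is in Appendix \ref{app}.

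\section{Main theoretical estimates}\label{s:main}

We write $|\cdot|$ for the maximum norm on $\R^d$ and $\|\cdot\|$ for the uniform norm on paths. Let
\[
\Phi_i(x)=\frac{x^{1-\gamma_i}}{\sigma_i(1-\gamma_i)},
\]
and let $\Phi$ act coordinatewise. For $i\notin N$, the equation
\begin{equation}\label{model}
dU^i=a_i\,dt+\sigma_i(U^i)^{\gamma_i}dB^i
\end{equation}
is invariant under the scaling $(U^i_s,B^i_s)\mapsto(\eps^{-1/(1-\gamma_i)}U^i_{\eps^2s},\eps^{-1}B^i_{\eps^2s})$. The process $Y^i=\Phi_i(U^i)$ is a Bessel process of dimension $\delta_i$, absorbed at zero if $i\in A$. Away from zero,
\[
dY^i=dB^i+\frac{\delta_i-1}{2Y^i}\,dt .
\]
For a set $S$ of indices disjoint from $N$, let $Y=(Y^i)_{i\in S}$ and $Q=(1,2)^S$. We write $\Pb_y$ when $Y_0=y$, and $\Pb^w_y$ when in addition $(B^i)_{i\in S}$ has drift $w\in\R^S$. For $y\in\overline Q$ and $v\in\R^d$, define
\begin{equation}\label{G}
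\cE_S(w)=-\lim_{t\to\infty}\frac1t\log\Pb^w_y(Y_t\in Q),\qquad
G_S(v)=\sup_{w\in\R^S}\Bigl\{\cE_S(w)-\tfrac12(w-v_S)\cdot\Sigma_{SS}^{-1}(w-v_S)\Bigr\}.
\end{equation}
For an arbitrary set $S$, put
\begin{equation}\label{GN}
G_S(v)=G_{S\setminus N}(v)+\sum_{i\in S\cap N}g_i(v_i),\qquad L_S(v)=\tfrac12|v|_\Sigma^2+G_S(v).
\end{equation}

\begin{proposition}\label{p:G}
The limit in \eqref{G} exists and does not depend on $y$. Moreover:
\begin{itemize}
\item[(i)] $G_{\{i\}}(v)=g_i(v_i)$.
\item[(ii)] If $\lambda_{\min}$ and $\lambda_{\max}$ are the extreme eigenvalues of $\Sigma$, then
\[
\lambda_{\max}^{-1}\sum_{i\in S}g_i(v_i)\le G_S(v)\le\lambda_{\min}^{-1}\sum_{i\in S}g_i(v_i).
\]
\item[(iii)] Let $i\in S$. If $\delta_i\ge1$, or if $\delta_i>0$ and $v_i\le0$, then $G_S(v)=G_{S\setminus\{i\}}(v)+g_i(v_i)$.
\end{itemize}
\end{proposition}

In particular, $G_S(v)=\sum_{i\in S}g_i(v_i)$ if the noises are independent, or if at most one $i\in S$ has $\delta_i<1$.

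The next theorem contains Theorem \ref{t:intro}. It also covers stochastic integrals, such as log-prices.

\begin{theorem}\label{t:main}
Assume (H1)--(H3). The function $\cI_T$ has compact level sets, and for every Borel set $\Gamma$ of paths,
\[
-\inf_{\Gamma^\circ}\cI_T\le\liminf_{\eps\to0}\eps^2\log\Pb\bigl((X^\eps,B^\eps)\in\Gamma\bigr)
\le\limsup_{\eps\to0}\eps^2\log\Pb\bigl((X^\eps,B^\eps)\in\Gamma\bigr)\le-\inf_{\overline\Gamma}\cI_T .
\]
If $f:\R^d_+\to\R^{m\times d}$ is continuous, then $(X^\eps,B^\eps,\int_0^\cdot f(X^\eps)dB^\eps)$ also satisfies an LDP. Its rate at $(\varphi,h,z)$ is $\cI_T(\varphi,h)$ if $h\in H$ and $z=\int_0^\cdot f(\varphi)dh$, and $+\infty$ otherwise.
\end{theorem}

Further Brownian motions, correlated with $B$, can be included by adding auxiliary coordinates to \eqref{sde} and projecting them out.

\begin{remark}
By contraction, $X^\eps$ has rate function $I_T(\varphi)=\inf_h\cI_T(\varphi,h)$. If $\Sigma$ is the identity, it is optimal to take $\dot h^i=0$ on $\{\varphi^i=0\}$. Hence
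\[
I_T(\varphi)=\sum_i\frac1{2\sigma_i^2}\int_0^T\Bigl(\frac{\dot\varphi^i_t-(\beta\varphi_t)_i}{(\varphi^i_t)^{\gamma_i}}\Bigr)^2 1_{\{\varphi^i_t>0\}}\,dt
\]
if $\varphi$ is absolutely continuous, $\varphi_0=0$, and $(\beta\varphi)_i=0$ a.e.\ on $\{\varphi^i=0\}$ for each $i$. Otherwise $I_T(\varphi)=\infty$. For $d=1$ this is the rate function of \cite{CDD}.
\end{remark}

\begin{remark}
Let $d=1$ and $a_1>0$, and drive the rescaled equation by $B^\eps+k$, where $k$ is of class $C^2$. It is shown in \cite{CDD}, under a positivity condition on $k$, that the solution converges to the positive solution of \eqref{ode}. Theorem \ref{t:main} gives the exponential rate at which the other solutions are discarded. By the Cameron--Martin formula, Varadhan's lemma and contraction, the shifted process has rate function
\[
\frac12\int_0^T\Bigl[\Bigl(\frac{\dot\varphi_t-\beta\varphi_t}{\sigma\varphi_t^\gamma}-\dot k_t\Bigr)^2 1_{\{\varphi_t>0\}}+q\,(\dot k_t^+)^2\,1_{\{\varphi_t=0\}}\Bigr]dt
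\]
on absolutely continuous paths starting at zero. Here $q=4\delta_1/(1+\delta_1)^2$ if $\delta_1<1$, and $q=1$ otherwise.
\end{remark}

\subsection{Tail asymptotics}

The one-dimensional tail constants of \cite{CDD} do not depend on $\alpha$. The constant in Theorem \ref{t:tail} does. With $\delta_*=(1+2\sqrt{1-\rho^2})^{-1}$, it equals
\[
\frac2{\sigma^2T}\cdot\frac{(1+\delta)^2-4\rho^2\delta^2}{(1+\delta)^2-4\rho^2\delta}\quad\text{for }\delta\le\delta_*,
\qquad\qquad
\frac2{\sigma^2T\sqrt{1-\rho^2}}\quad\text{for }\delta\ge\delta_* .
\]
For $0<\delta<\delta_*$, the optimal path found in Section \ref{s:tail} keeps the second coordinate at zero for a positive time and then releases it. For $\delta\ge\delta_*$ it leaves the boundary at once.

\section{Proof of the main estimates}\label{s:proof}

We work with $\xi=\Phi(X^\eps)=\eps\Phi(X)$. For a pair $(\varphi,h)$ we set $\psi=\Phi(\varphi)$ and
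\[
\cB_\varrho=\{\|\xi-\psi\|\le\varrho,\ \|B^\eps-h\|\le\varrho\}.
\]
We prove exponential tightness, and then the two weak bounds
\begin{align}
\lim_{\varrho\to0}\limsup_{\eps\to0}\eps^2\log\Pb(\cB_\varrho)&\le-\cI_T(\varphi,h),\label{wub}\\
\lim_{\varrho\to0}\liminf_{\eps\to0}\eps^2\log\Pb(\cB_\varrho)&\ge-\cI_T(\varphi,h).\label{wlb}
\end{align}
These imply the LDP and the compactness of the level sets \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. Both bounds rest on the following estimates for the Bessel system, proved in Appendix \ref{app}.

\begin{proposition}\label{p:local}
Let $S\cap N=\emptyset$ and $v\in\R^d$.
\begin{itemize}
\item[(a)] We have
\[
\lim_{r\to0}\limsup_{t\to\infty}\frac1t\log\sup_{y\in[0,rt]^S}\Pb_y\bigl(|B_t-tv|\le rt,\ Y_t\in(0,rt]^S\bigr)\le-L_S(v).
\]
\item[(b)] If $L_S(v)<\infty$ and $r,\eta>0$, there are $\tau,K>0$ such that
\[
\inf_{y\in\overline Q}\Pb_y\Bigl(|B_\tau-\tau v|<r\tau,\ Y_\tau\in Q,\ \sup_{s\le\tau}(|B_s|+|Y_s|)<K\Bigr)>e^{-\tau(L_S(v)+\eta)}.
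\]
\end{itemize}
\end{proposition}

By It\^o's formula, on any time interval where $\xi^i>0$,
\begin{equation}\label{lamperti}
d\xi^i=dB^{\eps,i}+\mu_i^\eps(\xi)\,dt,\qquad\mu^\eps_i(y)=\mu_i(y)+\eps\,\nu_i(y_i/\eps),
\end{equation}
where, for $y=\Phi(x)$,
\[
\mu_i(y)=\frac{(\beta x)_i}{\sigma_ix_i^{\gamma_i}},\qquad
\nu_i(y_i)=\frac{\alpha_i(x_i)}{\sigma_ix_i^{\gamma_i}}-\frac{\gamma_i}{2(1-\gamma_i)y_i}.
\]
Conditions (H2) and (H3) give the following bounds. The second uses $|\alpha_i(x)-a_i|\le Cx^{\gamma_i}$.
\begin{itemize}
\item[(D1)] $\mu_i(y)\ge-Cy_i$. If $y_j\le Ky_i$ for all $j$ feeding $i$, then $|\mu_i(y)|\le C_Ky_i$.
\item[(D2)] $\nu_i$ is bounded on $[1,\infty)$. If $i\notin N$, then $\nu_i(y)-\frac{\delta_i-1}{2y}$ is bounded on $(0,\infty)$. If $i\in N$, then $\nu_i$ is bounded below on $(0,\infty)$.
\end{itemize}
In particular, the last term of $\mu^\eps_i$ is $O(\eps)$ for $y_i\ge\eps$. If $i\notin N$, it is bounded uniformly in $\eps$ for $y_i\ge\eps^2/2$. Note also that indices in $N$ feed only indices in $N$.

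\subsection{Exponential tightness}

\begin{lemma}\label{l:rise}
There is $\ell_0>0$ with the following property. Let $J=[t,t']$ have length at most $\ell_0$, let $M\ge2\eps$, and let $S$ be a set of indices. Suppose that:
\begin{itemize}
\item for each $i\in S$, $\xi^i_t\le M/2$ and $B^{\eps,i}_{s'}-B^{\eps,i}_s\le M/4$ for all $s\le s'$ in $J$;
\item $\xi^j\le M$ on $J$ for each $j\notin S$ that feeds an index in $S$.
\end{itemize}
Then $\xi^i<M$ on $J$ for all $i\in S$.
\end{lemma}

\begin{proof}
Otherwise let $s'$ be the first time at which some $\xi^i$, $i\in S$, equals $M$. Let $s$ be the last earlier time at which $\xi^i=M/2$. On $[s,s']$, (D1) and (D2) give $\mu_i^\eps(\xi)\le CM$. Hence $M/2\le M/4+CM\ell_0$, which is false for $\ell_0<1/(4C)$.
\end{proof}

Apply the lemma to all coordinates, with $M=2|\xi_t|+8\|B^\eps\|+2\eps$, on consecutive intervals. This gives $\|\xi\|\le C(\eps+\|B^\eps\|)$, so that
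\[
\lim_{K\to\infty}\limsup_{\eps\to0}\eps^2\log\Pb(\|X^\eps\|>K)=-\infty .
\]
Until $|X^\eps|$ exceeds $K$, the drift of $X^\eps$ is bounded and its diffusion coefficient is $O(\eps)$. The exponential martingale inequality then shows that, for $\eta>0$,
\[
\limsup_{\eps\to0}\eps^2\log\Pb\Bigl(\|X^\eps\|\le K,\ \sup_{|s-s'|\le\theta}|X^\eps_s-X^\eps_{s'}|>\eta\Bigr)\longrightarrow-\infty\qquad\text{as }\theta\to0 .
\]
By the Arzel\`a--Ascoli theorem, $X^\eps$ is exponentially tight. The same argument applies to $B^\eps$ and to $\int f(X^\eps)dB^\eps$.

\subsection{Weak upper bound}

\begin{lemma}\label{l:int}
If $h\in H$, $f$ is continuous and $\eta>0$, then
\[
\lim_{\varrho\to0}\limsup_{\eps\to0}\eps^2\log\Pb\Bigl(\cB_\varrho\cap\Bigl\{\Bigl\|\int_0^\cdot f(X^\eps)dB^\eps-\int_0^\cdot f(\varphi)dh\Bigr\|>\eta\Bigr\}\Bigr)=-\infty .
\]
\end{lemma}

\begin{proof}
Choose $k\in C^1$ with $\|k-f(\varphi)\|\le\theta$. Write the difference as
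\[
\int(f(X^\eps)-k)\,dB^\eps+\int k\,d(B^\eps-h)+\int(k-f(\varphi))\,dh .
\]
The third term is $O(\theta)$. On $\cB_\varrho$, the second is at most $C_k\varrho$, by integration by parts. For small $\varrho$, the first integrand is bounded by $2\theta$ on $\cB_\varrho$. So the probability that $\cB_\varrho$ holds and the first term exceeds $\eta/3$ is at most $C\exp(-\eta^2/(C\theta^2\eps^2))$. Let $\eps\to0$, then $\varrho\to0$, then $\theta\to0$.
\end{proof}

If $h\notin H$, then \eqref{wub} follows from Schilder's theorem. If $h\in H$ but \eqref{ode} fails, it follows from Lemma \ref{l:int} applied to the stochastic integral in the equation for $X^\eps$. From now on, $h\in H$ and $\varphi$ solves \eqref{ode}.

Call $\ell>0$ \emph{admissible} at $t$ if $O(t+\ell)=O(t)$ and $D(t+\ell)=D(t)$. Call $t\in(0,T)$ \emph{regular} if $\varphi$ and $h$ are differentiable at $t$, \eqref{ode} holds at $t$, and there are arbitrarily small admissible $\ell$. Almost every $t$ is regular, by the Lebesgue density theorem. At a regular time, $(\beta\varphi_t)_i=\dot\varphi^i_t=0$ for $i\in O(t)$. Therefore
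\begin{equation}\label{closed}
\text{indices in $O(t)$ are fed only by indices in $O(t)$.}
\end{equation}

We use Vitali's covering theorem and Lebesgue's differentiation theorem in the following form.
\begin{itemize}
\item[(V)] Let $f\in L^1[0,T]$ and $\eta>0$. Suppose that, for almost every regular $t$, some property holds for all small admissible $\ell$. Then there are finitely many disjoint intervals $J_k=[t_k,t_k+\ell_k]\subset(0,T)$ with this property, whose complement has measure at most $\eta$, and such that $|\ell_kf(t_k)-\int_{J_k}f|\le\eta\ell_k$.
\end{itemize}

\begin{lemma}\label{l:up}
Let $t$ be regular and $0<\Lambda<L_{Z(t)}(\dot h_t)$. For all small admissible $\ell$, all $\varrho\le\ell^2$ and all small $\eps$, the event
\[
\Gamma=\bigl\{|\xi-\psi|\vee|B^\eps-h|\le\varrho\text{ on }[t,t+\ell]\bigr\}\cap\bigl\{\xi^i_{t+\ell}>0\text{ for all }i\in Z(t)\cap A\bigr\}
\]
satisfies $\Pb(\Gamma\mid\cF_t)\le e^{-\Lambda\ell/\eps^2}$.
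\end{lemma}

\begin{proof}
Let $v=\dot h_t$. There is $\omega=\omega(\ell)>0$, tending to zero with $\ell$, such that on $\Gamma$ and for $i\in Z(t)$,
\[
\xi^i<\omega\text{ on }[t,t+\ell],\qquad\xi^i_t\vee\xi^i_{t+\ell}\le\omega\ell,\qquad|B^\eps_{t+\ell}-B^\eps_t-\ell v|\le\omega\ell .
\]
Take $\eps\le\omega$. Suppose first that $v_i>0$ for some $i\in Z(t)\cap N$. Then \eqref{lamperti}, (D1) and (D2) give $\xi^i_{t+\ell}\ge(v_i-C\omega)\ell$ on $\Gamma$. So $\Gamma$ is a null event for small $\ell$.

Otherwise $L_{Z(t)}(v)=L_S(v)$, where $S=Z(t)\setminus N$. For $i\in S$, let $\underline X^i$ start from $X^i_t$ at time $t$ and solve \eqref{sde} without the terms $\beta_{ij}X^j$, $j\ne i$. By comparison $\underline X^i\le X^i$, with equality if $i\in A$. The process $\underline X^i$ solves \eqref{model} with $dB^i$ replaced by $dB^i+u^i\,ds$, where
\[
u^i=\frac{\alpha_i(\underline X^i)-a_i+\beta_{ii}\underline X^i}{\sigma_i(\underline X^i)^{\gamma_i}}\,1_{\{\underline X^i>0\}} .
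\]
Set $u^i=0$ for $i\notin S$, and switch $u$ off from the first time at which $\max_{i\in S}\xi^i\ge\omega$. Then $|u|\le C\omega/\eps$.

Let $\tilde\Pb$ be the Girsanov measure under which $\tilde B=B+\int_t^\cdot u$ is a Brownian motion on $[t,t+\ell]$. Let $U$ solve \eqref{model} driven by $\tilde B$, starting from $(X^i_t)_{i\in S}$. By pathwise uniqueness, $U=\underline X$ on $\Gamma$. After rescaling, $Y_s=\eps^{-1}\Phi(U_{t+\eps^2s})$ is the Bessel system driven by $\eps^{-1}(\tilde B_{t+\eps^2s}-\tilde B_t)$. Up to a null set, $\Gamma$ is contained in the event $\tilde\Gamma$ of Proposition \ref{p:local}(a) for this system, with horizon $\ell/\eps^2$ and any $r\ge C\omega$. The starting point also lies in the required box.

Choose $p>1$ and $\Lambda'$ with $p\Lambda<\Lambda'<L_S(v)$. By H\"older's inequality and Proposition \ref{p:local}(a), for small $\ell$ and then small $\eps$,
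\[
\Pb(\Gamma\mid\cF_t)\le\tilde\Pb(\tilde\Gamma\mid\cF_t)^{1/p}\,e^{C_p\omega^2\ell/\eps^2}\le e^{-(\Lambda'/p-C_p\omega^2)\ell/\eps^2}\le e^{-\Lambda\ell/\eps^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{wub}]
Apply (V) with $f(t)=L_{Z(t)}(\dot h_t)\wedge M$ and the conclusion of Lemma \ref{l:up} for $\Lambda=f(t)-\eta$. That conclusion is trivial if $\Lambda\le0$.

If $i\in Z(t_k)\cap A$, then $\psi^i$ is positive at some time after $t_k+\ell_k$. For small $\varrho$, the event $\cB_\varrho$ therefore forces $\xi^i_{t_k+\ell_k}>0$, because zero is absorbing. So $\cB_\varrho$ is contained in each of the events $\Gamma$. Successive conditioning gives
\[
\limsup_{\eps\to0}\eps^2\log\Pb(\cB_\varrho)\le-\sum_k\ell_k(f(t_k)-\eta)\le-\int_0^Tf+(2T+M)\eta .
\]
Let $\eta\to0$, and then $M\to\infty$.
\end{proof}

\subsection{Weak lower bound}

Assume $\cI_T(\varphi,h)<\infty$. We keep the process slightly inside the orthant, and send it into the boundary layer on the intervals provided by (V). The transitions use the following estimate.

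\begin{lemma}\label{l:steer}
Let $u$ be progressively measurable with $|u|\le K$, and let $\ell\ge\eps^2$. Then
\[
\Pb\Bigl(\sup_{s\le\ell}\Bigl|B^\eps_{t+s}-B^\eps_t-\int_t^{t+s}u\Bigr|\le\frac{\eps^2}4\Bigm|\cF_t\Bigr)\ge e^{-C_K\ell/\eps^2}.
\]
\end{lemma}

\begin{proof}
Under the measure that makes $B-\eps^{-1}\int_t^\cdot u$ a Brownian motion, this is a small ball event of radius $\eps/4$. Its probability is at least $e^{-C\ell/\eps^2}$. The density of this measure has second moment at most $e^{CK^2\ell/\eps^2}$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

We use the lemma in two ways. To \emph{push} coordinate $i$ at speed $c$ is to take $u^i=c$. To \emph{guide} it along a linear path $\pi^i$, starting at its current position, is to take $u^i=\dot\pi^i-\mu^\eps_i(\xi)$, truncated at $\pm K$. Suppose that $|\dot\pi^i|+|\mu^\eps_i(\xi)|\le K$ as long as the guided coordinates are within $\eps^2/2$ of their paths. Then, on the event of the lemma, \eqref{lamperti} shows that they stay within $\eps^2/4$ of these paths. For coordinates that are neither pushed nor guided we take $u^i=0$.

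For $\kappa\in(0,1]$, set
\[
c_i=\Phi_i^{-1}(\kappa),\qquad\varphi^{\kappa,i}=\varphi^i+c_i,\qquad\psi^\kappa=\Phi(\varphi^\kappa).
\]
Then $\psi^i\vee\kappa\le\psi^{\kappa,i}\le\psi^i+\kappa$.

\begin{lemma}\label{l:low}
Let $t$ be regular, $S=Z(t)$, $D=D(t)$ and $v=\dot h_t$. Assume $L_S(v)<\infty$, and let $\eta>0$. The following holds for all small admissible $\ell$, then all small $\kappa$, and then all small $\eps$. Suppose that
\[
|\xi^i_t-\psi^{\kappa,i}_t|\le\kappa/2\quad(i\notin D),\qquad\xi^i_t\le2\kappa\quad(i\in D).
\]
Then, with conditional probability at least $e^{-\ell(L_S(v)+\eta)/\eps^2}$ given $\cF_t$:
\begin{itemize}
\item[(1)] $|\xi^i_{t+\ell}-\psi^{\kappa,i}_{t+\ell}|\le\eps^2$ for $i\notin D$, and $\xi^i_{t+\ell}=0$ for $i\in D$;
\item[(2)] for all $s\in[t,t+\ell]$, $|\xi_s-\psi_s|\le\eta$ and $|B^\eps_s-B^\eps_t-(h_s-h_t)|\le\eta\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
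Let $S'=S\setminus N$, and let $F$ be the complement of $S\cup D$. Since $L_S(v)<\infty$, we have $L_S(v)=L_{S'}(v)$ and $v_i\le0$ for $i\in S\cap N$. By \eqref{closed}, the coordinates in $F$ do not affect those in $S\cup D$.

Fix a small $\theta>0$. Take $\ell\le\ell_0$ small depending on $\theta$, and $\kappa\le\theta\ell/5$. The constants $C$ below may depend on $t$, but not on $\theta,\ell,\kappa,\eps$. There are five stages. Stages 1, 2 and 4 each last a time $\theta\ell$.

\emph{Stage 1: absorption.} Push the coordinates in $D$ at speed $-1$, and guide those in $S$ along constant paths. For $i\in D$ we have $\mu^\eps_i\le C(\xi^i+\eps)$, since $i$ is not fed and $\delta_i\le0$. Hence $\xi^i$ stays below $3\kappa$ and is absorbed within time $5\kappa$. The coordinates in $S$ stay in $[\kappa/3,2\kappa]$, where their drifts are bounded by (D1) and (D2).

\emph{Stage 2: descent.} Guide the coordinates in $S'$ linearly to $\frac32\eps^2$, and those in $S\cap N$ along constant paths. The coordinates in $S'$ have bounded ratios, and they are not fed by $N$. So the drifts are again bounded. At the end, $(\xi^i)_{i\in S'}\in\eps^2Q$.

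\emph{Stage 3: the boundary layer.} The coordinates in $S'$ now form an autonomous system. With the time origin at the start of this stage, put $\hat X^i_s=\eps^{-1/(1-\gamma_i)}X^i_{\eps^2s}$ and $\hat B_s=\eps^{-1}(B_{\eps^2s}-B_0)$. For $i\in S'$,
\[
d\hat X^i=\bigl(a_i+O(\eps^2|\hat X|)\bigr)ds+\sigma_i(\hat X^i)^{\gamma_i}d\hat B^i,
\]
where $\hat X=(\hat X^i)_{i\in S'}$. By tightness and uniqueness in law, $(\hat X,\hat B)$ converges in law to the solution $(U,B)$ of \eqref{model} whenever the starting points converge.

Apply Proposition \ref{p:local}(b) to $S'$, with $r=\theta/10$ and with $\eta/2$ in place of $\eta$. The event there is open in path space, and $\overline Q$ is compact. So the same lower bound holds for $(\Phi(\hat X),\hat B)$ when $\eps$ is small. Require this event in $\lfloor(1-4\theta)\ell/(\tau\eps^2)\rfloor$ consecutive blocks. By the Markov property, this has probability at least $e^{-\ell(L_S(v)+\eta/2)/\eps^2}$.

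On this event the coordinates in $S'$ stay below $K\eps^2$ and end in $\eps^2Q$. The increment of $B^\eps$ over the first $s$ units of time of this stage is within $\theta\ell/8$ of $sv$. Lemma \ref{l:rise}, with $M=\theta\ell$, shows that the coordinates in $S\cap N$ stay below $\theta\ell$.

\emph{Stage 4: exit.} By (D1) and (D2), there is a constant $c>0$ such that $\mu^\eps_i\ge-c$ on $\{\eps^2/2\le y_i\le1\}$ for $i\notin N$, and on $\{0<y_i\le1\}$ for $i\in N$. Push all coordinates in $S$ at speed $c+1$. By Lemma \ref{l:rise} they stay below $C\theta\ell$. By \eqref{lamperti}, those in $S'$ never fall to $\eps^2/2$, and all of them end above $\theta\ell/2$.

During Stages 1--4, $B^\eps$ moves by $O(\ell)$. Hence $\xi$ stays within $C\ell$ of $\psi_t$, and $\mu^\eps_i(\xi)=\mu_i(\psi_t)+O(\ell+\eps)$ for $i\in F$. For such $i$ we have $\dot\psi^i_t=v_i+\mu_i(\psi_t)$. So at the end of Stage 4,
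\[
\xi^i=\psi^i_t+\ell\dot\psi^i_t+O(\theta\ell)=\psi^{\kappa,i}_{t+\ell}+O(\theta\ell),\qquad i\in F .
\]

\emph{Stage 5: return.} The remaining time lies between $\theta\ell$ and $2\theta\ell$. Guide the coordinates in $S\cup F$ linearly to $\psi^\kappa_{t+\ell}$. The speeds are bounded by $C$. Since $\ell$ is admissible, the coordinates in $S$ all go from $[\theta\ell/2,C\theta\ell]$ to the same value $\kappa$. Their ratios, and hence their drifts, are therefore bounded. This gives (1).

By Lemma \ref{l:steer}, Stages 1, 2, 4 and 5 together contribute a factor of at least $e^{-C\theta\ell/\eps^2}$. They move $B^\eps$ by at most $C\theta\ell$. Choosing $\theta$ and then $\ell$ small gives (2) and the stated probability.
\end{proof}

\begin{proof}[Proof of \eqref{wlb}]
Fix small $\eta>0$. Apply (V) with $f(t)=L_{Z(t)}(\dot h_t)$ and the conclusion of Lemma \ref{l:low}. Let $J^c$ be the complement of the intervals $J_k$, and call its components \emph{gaps}. Take $\kappa\le\eta$ small enough for all the $J_k$.

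We first leave the initial point $\xi_0=\eps\Phi(x)$, whose coordinates exceed $\eps^2$. Run Stages 4 and 5 on all coordinates, each for a time $\eta$, with target $\psi^\kappa_0=(\kappa,\dots,\kappa)$. With probability at least $e^{-C\eta/\eps^2}$, the process ends within $\eps^2$ of $\psi^\kappa_0$, and $|\xi|+|B^\eps|\le C\eta$ throughout. Here $C$ does not depend on $\eta$ or $\kappa$. We now reset the clock to zero and follow $(\psi,h)$ for a time $T$.

On each $J_k$ we use Lemma \ref{l:low}. On the gap following $J_k$, let $D=D(t_k)$; on the first gap let $D=\emptyset$. The coordinates in $D$ have been absorbed, and $\varphi^i=0$ on the gap for $i\in D$. Replace these coordinates of $\varphi^\kappa$ by zero. The resulting path solves the differential equation in \eqref{ode} with the control
\[
\dot h^{\kappa,i}=\frac{\sigma_i(\varphi^i)^{\gamma_i}\dot h^i-\sum_{j\notin D}\beta_{ij}c_j}{\sigma_i(\varphi^i+c_i)^{\gamma_i}}\quad(i\notin D),\qquad\dot h^{\kappa,i}=0\quad(i\in D).
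\]
By (H3), $c_j\le Cc_i$ when $j$ feeds $i$. Hence $|\dot h^\kappa|\le|\dot h|+C$, uniformly in $\kappa$.

Near this path, for $i\notin D$, the function $\mu_i$ is Lipschitz and $\mu^\eps_i-\mu_i=O(\eps)$. Suppose that the increments of $B^\eps$ on the gap are close enough to those of $h^\kappa$. Then Gronwall's lemma keeps $\xi^i$ within $\kappa/2$ of $\psi^{\kappa,i}$ for $i\notin D$. In particular, the hypothesis of Lemma \ref{l:low} holds at the start of the next interval. By Schilder's theorem, the total cost of these requirements on the gaps is at most $C\int_{J^c}(1+|\dot h|^2)$.

By the Markov property, we have constructed an event $E$ with
\[
\liminf_{\eps\to0}\eps^2\log\Pb(E)\ge-\cI_T(\varphi,h)-C\eta-C\int_{J^c}(1+|\dot h|^2).
\]
On $E$, the path $(\xi,B^\eps)_{2\eta+\cdot}$ is within $C\eta+C\int_{J^c}(1+|\dot h|)$ of $(\psi,h)$. Both integrals tend to zero with $\eta$, since $|J^c|\le\eta$. As $\psi$ and $h$ are uniformly continuous and start at zero, $E\subset\cB_\varrho$ for any given $\varrho$ once $\eta$ is small. This proves \eqref{wlb}.
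\end{proof}

The first assertion of Theorem \ref{t:main} is now proved. Lemma \ref{l:int} transfers \eqref{wub} and \eqref{wlb} to the triple $(X^\eps,B^\eps,\int f(X^\eps)dB^\eps)$. Since the triple is exponentially tight, the second assertion follows.

\subsection{Proof of the tail estimate}\label{s:tail}

\begin{proof}[Proof of Theorem \ref{t:tail}]
With $R=\sigma^2/(4\eps^2)$, the event becomes $\{(\xi^1_T)^2-(\xi^2_T)^2\ge1\}$. Put
\[
\Delta=1-2\rho c+c^2=1-\rho^2+(\rho-c)^2,\qquad s=\frac{(1-\delta)^+}{1+\delta},\qquad p=\frac{\sqrt{1-c^2}}{\Delta T}.
\]
The definition of $c$ gives $\rho-c\ge\rho s$. We show that the infimum of $\cI_T$ over this event is $(1-c^2)/(2\Delta T)$.

Consider a path of finite cost in the event. Since $\beta=0$, we have $\dot\psi^i=\dot h^i1_{\{\psi^i>0\}}$ a.e. Let $t_0$ be the last zero of $\psi^1$, and write $v=\dot h_t$ for $t>t_0$. Where $\psi^2>0$, convex duality gives
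\begin{equation}\label{ineq1}
\tfrac12|v|^2_\Sigma\ge p(v_1-cv_2)-\tfrac12p^2\Delta .
\end{equation}
Where $\psi^2=0$ and $\delta>0$, \eqref{g} gives $\frac12v_2^2+g_2(v_2)\ge\rho pv_2-\frac12s^2\rho^2p^2$. Hence
\begin{equation}\label{ineq2}
L_{\{2\}}(v)=\frac{(v_1-\rho v_2)^2}{2(1-\rho^2)}+\frac{v_2^2}2+g_2(v_2)\ge pv_1-\frac{p^2}2(1-\rho^2+\rho^2s^2)\ge pv_1-\frac{p^2}2\Delta .
\end{equation}
If $\delta=0$, then $c=0$, and we use \eqref{ineq1} at all times. Integrating over $[t_0,T]$, we obtain
\[
\cI_T\ge p(\psi^1_T-c\psi^2_T)-\tfrac12p^2\Delta T\ge p\sqrt{1-c^2}-\tfrac12p^2\Delta T=\frac{1-c^2}{2\Delta T}.
\]
The second step uses the identity $(y_1-cy_2)^2=(1-c^2)(y_1^2-y_2^2)+(cy_1-y_2)^2$.

To attain this bound, let
\[
t_1=\frac{c\,\Delta\,T}{(1-c^2)(\rho-c)} .
\]
The inequality $t_1\le T$ is equivalent to $2c\le\rho(1+c^2)$, that is, to $c\le\rho/(1+\sqrt{1-\rho^2})$. So $t_1\le T$. If $t_1<T$, then $\delta<1$ and $\rho-c=\rho s$. Take
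\[
\dot h=p(\Delta,\rho s^2),\quad\dot\psi=(p\Delta,0)\quad\text{on }[0,T-t_1],\qquad
\dot h=\dot\psi=p(1-\rho c,\rho-c)\quad\text{on }[T-t_1,T].
\]
Then $\psi_T=(1,c)/\sqrt{1-c^2}$, and the inequalities used above are equalities.

Multiplying this pair $(\psi,h)$ by a factor slightly larger than one shows that the open event $\{(\xi^1_T)^2-(\xi^2_T)^2>1\}$ has the same infimum. Theorem \ref{t:main} and $\eps^{-2}=4R/\sigma^2$ conclude the proof.
\end{proof}

\appendix
\section{Appendix}\label{app}

We prove Propositions \ref{p:local} and \ref{p:G}. Fix $S$ disjoint from $N$. We start with three facts about $Y$.

First,
\begin{equation}\label{small}
\pi(b):=\sup_y\Pb_y(0<Y^i_1<b\text{ for some }i\in S)\longrightarrow0\qquad\text{as }b\to0 .
\end{equation}
If $\delta_i>0$, compare with the process started at zero. If $\delta_i\le0$, put $\nu=1-\delta_i/2$. The density of $Y^i_1$ on $(0,\infty)$ is $z(y/z)^\nu e^{-(y^2+z^2)/2}I_\nu(yz)$; see \cite[Chapter XI]{RY}. Since $I_\nu(x)\le Cx^\nu e^x$, this density is bounded for $z\le1$, uniformly in $y$.

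Second, the drift of $Y^i$ is bounded on $[1,\infty)$. Hence, for $s<s'$,
\begin{equation}\label{osc}
|Y_{s'}-Y_s|\le1+C(s'-s)+\sup_{u,u'\in[s,s']}|B_u-B_{u'}| .
\end{equation}

Third, there is a constant $C$, and for each $b\in(0,1]$ a constant $C_b$, such that
\begin{equation}\label{harnack}
\E_yf(Y_1)\le C_b\,e^{Cm}\,\E_zf(Y_{m+3})
\end{equation}
for all bounded Borel $f\ge0$, all integers $m\ge2$ and all $y,z\in[b,m]^S$.

To see this, note that $u(s,y)=\E_yf(Y_s)$ is a nonnegative solution of a parabolic equation in the open orthant. The second-order coefficients are constant and elliptic, and the drift is bounded on $[b/2,\infty)^S$. The interior Harnack inequality \cite{AS} gives $u(s,y)\le H_b\,u(s+1,y')$ for $s\ge1$ and $y,y'\in[b,\infty)^S$ with $|y-y'|\le1$. Apply it once from $y$ to $y\vee1$, then $m$ times along the segment from $y\vee1$ to $z\vee1$, and once from $z\vee1$ to $z$. The $m$ middle steps use the constant $H_1$. This proves \eqref{harnack}.

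\begin{proof}[Proof of Proposition \ref{p:local} and of the existence of $\cE_S$]
Define
\[
m_t(v,r)=\inf_{y\in\overline Q}\Pb_y(|B_t-tv|<rt,\ Y_t\in Q),\qquad
\Lambda(v,r)=\inf_{t>0}\Bigl(-\frac1t\log m_t(v,r)\Bigr),\qquad
\tilde L(v)=\lim_{r\downarrow0}\Lambda(v,r).
\]
We prove (a) and (b) with $\tilde L$ in place of $L_S$, and then show that $\tilde L=L_S$.

\emph{Step 1: lower bounds and convexity.} Since $\Lambda(v,r)\le\tilde L(v)$, statement (b) follows from the definitions and \eqref{osc}, by taking $K$ large.

By the Markov property, $m_{t+s}(v,r)\ge m_t(v,r)m_s(v,r)$. Fix $\tau>0$. For $K$ large, $\Pb_y(Y_u\in Q,|B_u|\le K)$ is bounded below uniformly in $y\in\overline Q$ and $u\in[1,1+\tau]$. Writing $t=n\tau+u$, we get $m_t(v,2r)\ge c\,m_\tau(v,r)^n$ for large $t$. Hence
\begin{equation}\label{alltimes}
\liminf_{t\to\infty}\frac1t\log m_t(v,r)\ge-\tilde L(v)\qquad\text{for all }r>0 .
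\end{equation}
The function $\tilde L$ is lower semicontinuous by construction. Moreover $m_{2t}(\frac{v+v'}2,r)\ge m_t(v,r)m_t(v',r)$. With \eqref{alltimes}, this shows that $\tilde L$ is midpoint convex, and therefore convex.

\emph{Step 2: the upper bound.} Fix $r_0,M>0$ and a small $\kappa>0$. The constants $C$ do not depend on $\kappa$, on $t$, or on the parameters $\theta$ and $b$ chosen next. Choose $\theta\in(0,\kappa)$ so small that, for large $t$, the event
\[
\Omega_t=\{|B_s-B_{s'}|\le\kappa t\text{ whenever }s,s'\le t\text{ and }|s-s'|\le2\theta t\}
\]
has probability at least $1-e^{-Mt}$. By \eqref{small}, choose $b\in(0,1)$ with $\pi(b)^\theta\le e^{-M}$. Let $r\le\kappa$, $y\in[0,rt]^S$ and $k=\lceil\theta t\rceil$, and let $E_t$ be the event in (a).

On $E_t$ no coordinate is absorbed, so at each fixed time in $(0,t]$ all coordinates are almost surely positive. We apply the Markov property at unit time steps. Outside an event of probability $2\pi(b)^k\le2e^{-Mt}$, there are then times
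\[
s_1\in\{1,\dots,k\},\qquad s_2\in\{t-k,\dots,t-1\}
\]
at which $Y\in[b,\infty)^S$. On $E_t\cap\Omega_t$, \eqref{osc} shows that $Y_{s_1}$ and $Y_{s_2}$ belong to $V=[b,m]^S$, where $m=\lceil C\kappa t\rceil$. Also $|B_{s_2}-B_{s_1+1}-tv|\le3\kappa t$. Put $n=s_2-s_1-1$ and
\[
f_n(z)=\Pb_z(|B_n-tv|\le3\kappa t,\ Y_n\in V).
\]
Summing over $s_1$ and $s_2$ gives
\begin{equation}\label{split}
\Pb_y(E_t)\le3e^{-Mt}+k^2\max_n\sup_{z\in V}\E_zf_n(Y_1).
\end{equation}

Apply \eqref{harnack} to $f_n$, to move the starting point to any $z'\in\overline Q$. Apply it also to $1_Q$, which shows that $\Pb_z(Y_{m+3}\in Q)\ge c_be^{-Cm}$ for all $z\in V$. With $t'=n+2(m+3)$, the Markov property yields
\[
\E_zf_n(Y_1)\le C'_b\,e^{2Cm}\,\Pb_{z'}\bigl(|B_{m+3+n}-B_{m+3}-tv|\le3\kappa t,\ Y_{t'}\in Q\bigr).
\]
We have $|t'-t|\le C\kappa t$. So, if $\kappa$ is small enough in terms of $r_0$ and $M$, the last probability is at most
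\[
\Pb_{z'}(|B_{t'}-t'v|<r_0t',\ Y_{t'}\in Q)+2\,\Pb(|B_{m+3}|\ge r_0t/4),
\]
and the second term is at most $e^{-Mt}$ for large $t$. The infimum of the first term over $z'$ is $m_{t'}(v,r_0)\le e^{-t'\Lambda(v,r_0)}$. By \eqref{split},
\[
\limsup_{t\to\infty}\frac1t\log\sup_{y\in[0,rt]^S}\Pb_y(E_t)\le C\kappa-\min\{M,(1-C\kappa)\Lambda(v,r_0)\}.
\]
Let $\kappa\to0$, then $M\to\infty$, then $r_0\to0$. This proves (a) for $\tilde L$.

\emph{Step 3: identification.} Fix $y\in\overline Q$. By \eqref{alltimes} and (a), the measures $\Pb_y(B_t/t\in\cdot\,,\,Y_t\in Q)$ satisfy a weak LDP with rate $\tilde L$. They are dominated by Gaussian laws, so Varadhan's lemma applies and gives
\[
\lim_{t\to\infty}\frac1t\log\E_y\bigl[e^{\vartheta\cdot B_t};\,Y_t\in Q\bigr]=\tilde L^*(\vartheta),\qquad\vartheta\in\R^d,
\]
where $\tilde L^*$ is the Legendre transform. By Girsanov's theorem, the limit in \eqref{G} therefore exists, and $\tilde L^*(\vartheta)=\frac12\vartheta\cdot\Sigma\vartheta-\cE_S((\Sigma\vartheta)_S)$. Since $\tilde L$ is convex and lower semicontinuous, the substitution $w=\Sigma\vartheta$ gives
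\[
\tilde L(v)=\tfrac12|v|_\Sigma^2+\sup_{w\in\R^d}\bigl\{\cE_S(w_S)-\tfrac12|w-v|^2_\Sigma\bigr\}.
\]
Optimising over the coordinates of $w$ outside $S$ replaces $|w-v|^2_\Sigma$ by $(w-v)_S\cdot\Sigma_{SS}^{-1}(w-v)_S$. Thus $\tilde L=L_S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:G}]
By \eqref{GN}, we may assume $S\cap N=\emptyset$.

(i) We drop the index $i$. Put $k=\delta$ if $0<\delta<1$, and $k=2-\delta=1/(1-\gamma)$ if $\delta\le0$. Let $q=4k/(1+k)^2$ in these two cases, and $q=1$ if $\delta\ge1$. We claim that
\begin{equation}\label{E1}
\cE(w)=\frac q2w^2\quad(w\ge0),\qquad\cE(w)=\frac12w^2\,1_{\{\delta\le0\}}\quad(w<0).
\end{equation}
Since $q/(1-q)=4k/(1-k)^2$ when $\delta<1$, inserting \eqref{E1} in \eqref{G} gives exactly \eqref{g}.

The Bessel densities show that $\Pb_y(Y_t\in Q)$ decays only polynomially in $t$. The same is true after intersecting with $\{|B_t|\le t^{2/3}\}$. Girsanov's theorem then gives $0\le\cE(w)\le w^2/2$ for all $w$.

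If $\delta\ge1$, then $Y_t\ge y+B_t$, so $Y_t\in Q$ forces $B_t\le1$. Hence $\cE(w)=w^2/2$ for $w>0$. If $\delta\le0$, then $Y_t\le y+B_t$ before absorption, so $Y_t\in Q$ forces $B_t\ge-1$. Hence $\cE(w)=w^2/2$ for $w<0$. If $\delta>0$ and $w<0$, the speed density $y^{\delta-1}e^{2wy}$ is integrable. So $Y$ is positive recurrent and $\cE(w)=0$.

It remains to treat $\delta<1$ and $w>0$. Define
\[
f(y)=(1+\lambda y)e^{-\lambda y},\quad\lambda=\frac{2w}{1+k}\quad(0<\delta<1);\qquad
f(y)=y^ke^{-\lambda y},\quad\lambda=\frac{2kw}{1+k}\quad(\delta\le0).
\]
In both cases $\lambda>w$, and differentiation gives
\[
\tfrac12f''+\Bigl(w+\frac{\delta-1}{2y}\Bigr)f'=-\frac{qw^2}2\,f .
\]
Set $M_t=e^{qw^2t/2}f(Y_t)/f(y)$.

Suppose $0<\delta<1$. The function $F(z)=f(\sqrt z)$ is $C^1$ on $[0,\infty)$, and $zF''(z)\to0$ as $z\to0$. Apply It\^o's formula to $F(Y^2+\eta)$ and let $\eta\to0$. This shows that $M$ is the stochastic exponential, under $\Pb^w_y$, of $\int(f'/f)(Y)(dB-w\,dt)$. The integrand is bounded, so $M$ is a martingale.

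Suppose $\delta\le0$. The same representation holds until absorption. The transformed diffusion has drift $\frac{k+1}{2y}-(\lambda-w)$ with $k\ge2$, so it reaches neither zero nor infinity. By localisation, $M$ is again a martingale.

In both cases, under the measure $\tilde\Pb$ with density $M$, the process $Y$ is a regular diffusion with speed density $y^{\delta-1}e^{2wy}f(y)^2$. This density is integrable because $\lambda>w$. So $Y$ is positive recurrent under $\tilde\Pb$, and
\[
e^{qw^2t/2}\,\Pb^w_y(Y_t\in Q)=f(y)\,\tilde\E_y\Bigl[\frac{1_Q(Y_t)}{f(Y_t)}\Bigr]
\]
has a positive finite limit. This proves \eqref{E1}.

(ii) Use the weak LDP of Step 3 for the Brownian motion $(B^i)_{i\in S}$, together with Girsanov's theorem. It gives
\[
G_S(v)=-\lim_{r\to0}\lim_{t\to\infty}\frac1t\log\Pb^{v_S}_y\Bigl(\bigcap_{i\in S}E_i\Bigr),\qquad
E_i=\{|B^i_t-tv_i|<rt,\ Y^i_t\in(1,2)\},
\]
where the inner limit may be taken as either $\liminf$ or $\limsup$. The event $E_i$ depends only on $B^i$.

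We use the following result of Chen, Dafnis and Paouris \cite[Theorem 1]{CDP}. Let $(Z_i)_i$ be a centred Gaussian vector, divided into blocks, with covariance matrix $\mathsf T$. Let $\mathsf T_0$ be the block diagonal part of $\mathsf T$, let $p>0$, and let $f_i\ge0$ be measurable. If $\mathsf T\le p\mathsf T_0$, then
\[
\E\prod_if_i(Z_i)\le\prod_i\bigl(\E f_i(Z_i)^p\bigr)^{1/p}.
\]
If $\mathsf T\ge p\mathsf T_0$, the reverse inequality holds.

Let $Z_i$ be the vector of centred increments of $B^i$ over a dyadic partition of $[0,t]$, and let $f_i(Z_i)$ be the conditional probability of $E_i$ given $Z_i$. Then $\lambda_{\min}\mathsf T_0\le\mathsf T\le\lambda_{\max}\mathsf T_0$. Refining the partition and using bounded martingale convergence, we obtain
\[
\prod_i\Pb^{v_S}_y(E_i)^{1/\lambda_{\min}}\le\Pb^{v_S}_y\Bigl(\bigcap_iE_i\Bigr)\le\prod_i\Pb^{v_S}_y(E_i)^{1/\lambda_{\max}} .
\]
Together with (i), this proves (ii).

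(iii) If $\delta_i\ge1$ and $v_i>0$, both sides are infinite by (ii). So let $\delta_i>0$ and $v_i\le0$. The definition of $m_t$ gives $L_S\ge L_{S\setminus\{i\}}$.

For the converse, assume $L_{S\setminus\{i\}}(v)<\infty$. Concatenate $n$ blocks from Proposition \ref{p:local}(b) for $S\setminus\{i\}$, and put $t=n\tau$. The resulting event has probability at least $e^{-t(L_{S\setminus\{i\}}(v)+\eta)}$. On it, $\sup_{s\le t}|B_s-sv|\le2rt$ for large $n$. Above the level $rt$, the drift of $Y^i$ is at most $C/(rt)$. Since $v_i\le0$, it follows that $Y^i_t\le5rt+C/r\le6rt$ for large $n$. Also $Y^i_t>0$ almost surely. Proposition \ref{p:local}(a), with $r\to0$ and $\eta\to0$, now gives $L_S(v)\le L_{S\setminus\{i\}}(v)$.
\end{proof}

\end{document}
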